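\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Information backflow costs redundancy: exact results for Quantum Darwinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Model studies disagree on whether memory effects hinder Quantum Darwinism. We prove that they do in two settings. For the damped Brownian oscillator at zero temperature we obtain the large-squeezing redundancy in closed form, for any band-limited spectral density and any coupling strength. When the oscillator relaxes, a late revival of distinguishability by a factor $c$ divides the redundancy $R_\delta$ by $c^{1-\delta}$. For pure decoherence by many independent spins, oscillators or multilevel systems at any common temperature, we show that information backflow always forces the redundancy to fall, and we bound the loss from below with an optimal constant. The converse fails at every nonzero temperature, and the implication itself fails if the environment has two temperatures.
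\end{abstract}

\maketitle

{\sl Introduction-}
Different observers agree on where a macroscopic object is, although quantum theory allows it to be in a superposition of places. Quantum Darwinism accounts for this agreement by the many copies of a pointer observable that decoherence leaves in the environment \cite{zurek}. The number of copies, the redundancy, measures how objective that observable is. An environment with memory returns information to the system \cite{BLP,RHP}. Does it have to give up copies in order to do so?

Galve, Zambrini and Maniscalco \cite{GZM} argued that it does, from a correlation that they found numerically for a Brownian oscillator. Related behaviour was seen in other models \cite{giorgi,pleasance,milazzo,martins}, but further studies reached the opposite verdict. Lampo {\it et al.} \cite{lampo} found no direct connection between memory and objectivity in the thermal spin-boson model. Oliveira {\it et al.} \cite{oliveira} found records that are essentially insensitive to memory in an oscillator model. Megier {\it et al.} \cite{megier} exhibited environments with the same reduced dynamics, only some of which hold objective records. On the analytic side, Blume-Kohout and Zurek \cite{BKZ} derived the redundancy of Brownian motion with damping neglected (see also \cite{paz}) and left the dissipative regime open. For pure decoherence, Zwolak, Riedel and Zurek \cite{ZRZ} related redundancy to the Chernoff information. Lee and Korbicz \cite{lee} linked the noise of a thermal oscillator bath to its Fisher information (see also \cite{qfi26}). A recent trade-off with error correction \cite{maity} compares redundancy and recoverable information at one time. To our knowledge, it has not been proved that backflow lowers the redundancy in either the fully damped Brownian model or a general thermal environment.

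This Letter gives both proofs. We first solve the model of Ref.~\cite{GZM}, including damping and counter-rotating terms, and replace the observed correlation by a formula (Theorem 1 and Corollary 1). We then leave that model and show that, for pure decoherence in thermal equilibrium, backflow implies a loss of redundancy whatever the spectrum, the temperature and the nature of the subsystems (Theorems 2 and 3).

\medskip
{\sl Model-}
We set $\hbar=k_B=1$. The system $S$ couples through an observable $x$ to $N$ independent subsystems,
\begin{equation}
\hat H=\hat H_S+\sum_{k=1}^N(\hat H_k-xB_k),
\end{equation}
and the initial state is a product. Each subsystem is either an oscillator with $B_k$ proportional to its position, or has a bounded number of levels and $\langle B_k\rangle=0$. We put $g_k^2=\langle B_k^2\rangle$ in the first case and $g_k=\|B_k\|$ in the second. All oscillator and transition frequencies are at most $\omega_R$. We take the continuum limit $N\to\infty$ first, with $\max_kg_k\to0$ and $\sum_kg_k^2$ bounded. The total coupling need not be weak. As in Refs.~\cite{NM,GZM}, backflow means a decrease in the fidelity $\mathcal F$ between two evolving states of $S$.

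In the {\it Brownian setting}, $\hat H_S=(p^2+\omega_S^2x^2)/2$, $\hat H_k=\omega_ka_k^\dagger a_k$ and $B_k=g_k(a_k+a_k^\dagger)$. The bath starts in the vacuum and $S$ in a centred squeezed state with $\langle x^2\rangle=s$, $\langle p^2\rangle=1/4s$. The measure $2\sum_kg_k^2\delta(\omega-\omega_k)$ converges weakly to a nonzero integrable function $J(\omega)$. Ref.~\cite{GZM} uses the Rubin density
\begin{equation}
J(\omega)=\kappa\sqrt{(\omega^2-\omega_0^2)(\omega_R^2-\omega^2)},\qquad \omega_0\le\omega\le\omega_R.\label{rubin}
\end{equation}
Let $G$ solve $\ddot G+\omega_S^2G=\int_0^tdt'\,G(t-t')\int d\omega\,J(\omega)\sin\omega t'$ with $G(0)=0$, $\dot G(0)=1$. The Heisenberg equations give
\begin{equation}
x(t)=\dot G(t)x+G(t)p+\int_0^tG(t-t')B(t')\,dt',\label{xt}
\end{equation}
where $B(t)$ is the free evolution of $\sum_kB_k$. A covariance matrix $\sigma$ therefore evolves into $X\sigma X^T+Y$. Here $X$ has columns $u=(\dot G,\ddot G)^T$ and $v=(G,\dot G)^T$, and
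\begin{equation}
Y(t)=\frac12\int d\omega\,J(\omega)\,{\rm Re}\,\hat v\hat v^\dagger,\qquad \hat v(\omega,t)=\int_0^te^{i\omega t'}v(t')\,dt'.\label{Y}
\end{equation}
For $t>0$ we have $Y>0$, because $\hat v$ is entire in $\omega$ and $G,\dot G$ are linearly independent on $[0,t]$. The finite-$N$ versions of these quantities converge at each $t$. Two Gaussian states with the same fixed covariance $\sigma$, initially a distance $\ell$ apart in position, have fidelity \cite{banchi}
\begin{equation}
\mathcal F(t)=e^{-\ell^2D(t)/4},\qquad D=u^T(Y+X\sigma X^T)^{-1}u.\label{D}
\end{equation}
An increase of $D$ is thus a backflow of information about the recorded observable.

In the {\it thermal setting}, $[\hat H_S,x]=0$ and all subsystems start in Gibbs states at one inverse temperature $\beta\in(0,\infty)$. Their noise spectrum converges weakly to a finite measure $\mu\ne0$ on $[0,\omega_R]$, so that $\sum_k{\rm Re}\langle B_k(t)B_k\rangle\to\int\mu(d\omega)\cos\omega t$. Only the second cumulant survives the limit. Up to a unitary on $S$, the coherence between pointer values a distance $\ell$ apart is multiplied by $e^{-\ell^2\Gamma/2}$, where
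\begin{equation}
\Gamma(t)=\int\mu(d\omega)\,\Phi_t(\omega),\qquad\Phi_t(\omega)=\frac{2-2\cos\omega t}{\omega^2}.
\end{equation}
The dynamics is divisible into quantum channels while $\dot\Gamma\ge0$. The states $(|x\rangle\pm|x+\ell\rangle)/\sqrt2$ evolve to have fidelity $1-e^{-\ell^2\Gamma}$. Backflow therefore occurs exactly on the set $A=\{t>0:\dot\Gamma(t)<0\}$. We write $\tau$ for its total length and
\begin{equation}
\mathcal N=\int_A|\dot\Gamma|\,dt,
\end{equation}
which is proportional to the non-Markovianity measure of Ref.~\cite{RHP}.

\medskip
{\sl Results-}
Let a fragment $F$ contain each subsystem independently with probability $f$. The mean of the mutual information $I(S:F)=H_S+H_F-H_{SF}$ is nondecreasing in $f$. For $0<\delta<1$, let $f_\delta$ be the least $f$ at which it reaches $(1-\delta)H_S$. The redundancy is $R_\delta=1/f_\delta$. Statements about $R_\delta$ refer to all its limit points as $N\to\infty$.

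In the Brownian setting, the redundancy is fixed by the reduced map alone.

\begin{theorem}
Let $t>0$ and $u(t)\ne0$, which excludes only isolated times. Put $W=u^T(\adj Y)u=\dot G^2Y_{pp}-2\dot G\ddot G\,Y_{xp}+\ddot G^2Y_{xx}$. Then
\begin{equation}
\mathcal R_\delta(t):=\lim_{s\to\infty}\frac{R_\delta(t)}{s^\delta}=e^{2\delta}\,\frac{Y_{pp}(t)}{W(t)^{1-\delta}}.\label{main1}
\end{equation}
\end{theorem}

\begin{proof}
Fix $t$ and $F$, and put $\epsilon=\sum_{k\in F}g_k^2$. Error terms are uniform in $F$ and in large $N$, and $o(1)$ refers to $s\to\infty$, $\epsilon\to0$. A Gaussian state has entropy $\sum h(\nu)$ over its symplectic eigenvalues, with
\[
h(\nu)=(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12).
\]
For large $\nu$, $h(\nu)=1+\ln\nu+O(\nu^{-2})$. A mode with mean occupation $n$ has entropy at most $h(n+\frac12)\le2\sqrt n$.

We first reduce $F$ to one mode. Write $x(t')=\dot G(t')x+\tilde x(t')$. By Eq.~(\ref{xt}), $\langle\tilde x^2\rangle=O(1)$ uniformly in $s\ge1$. The bath operators obey
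\[
e^{i\omega_kt}a_k(t)=a_k+\alpha_kx+ig_k\int_0^te^{i\omega_kt'}\tilde x(t')\,dt',\qquad\alpha_k=ig_k\hat v_2(\omega_k,t).
\]
Put $n_F=\sum_{k\in F}|\alpha_k|^2=O(\epsilon)$. By Eq.~(\ref{Y}), the same sum over the whole bath equals $Y_{pp}$.

Assume $n_F>0$. As in chain mappings \cite{chin}, apply Gram--Schmidt in $\mathbb C^F$ to the vectors $(\alpha_k),(g_k),(g_k\omega_k),(g_k\omega_k^2),\dots$, skipping dependent ones, and complete to an orthonormal basis $e_0,e_1,\dots$. The corresponding modes of $F$ are
\[
b_m=b_m^{\rm in}+\delta_{m0}\sqrt{n_F}\,x+i\int_0^t\phi_m(t')\tilde x(t')\,dt',\qquad\phi_m(t')=\sum_{k\in F}\bar e_{mk}\,g_ke^{i\omega_kt'},
\]
where $b_m^{\rm in}$ annihilates the initial state and $|\phi_0|\le\sqrt\epsilon$. For $m\ge1$, $e_m$ is orthogonal to $(g_k\omega_k^l)$ for $l\le m-2$. Taylor's theorem then gives $|\phi_m|\le\sqrt\epsilon\,(\omega_Rt)^{m-1}/(m-1)!$, so $\langle b_m^\dagger b_m\rangle=O(4^{-m}\epsilon)$. By subadditivity the modes $m\ge1$ have total entropy $O(\sqrt\epsilon)$. Discarding them changes $I(S:F)$ by at most twice that amount.

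The covariance matrix of $S$ and $b_0$ is
\[
C=sUU^T+M,\qquad U=(\dot G,\ddot G,\sqrt{2n_F},0)^T,\qquad M=Y\oplus\tfrac12\mathbb I+O(\sqrt\epsilon+s^{-1}).
\]
Its diagonal blocks have determinants $sW[1+o(1)]$ and $(\frac14+sn_F)[1+o(1)]$. Let $\Omega$ be the symplectic form. Since $U^T\Omega U=0$, the symplectic eigenvalues of $C$ satisfy
\begin{align*}
\nu_+^2+\nu_-^2&=-\tfrac12\Tr(\Omega C)^2=sU^T\Omega^TM\Omega U+O(1)=s[W+o(1)],\\
\nu_+^2\nu_-^2&=\det M+sU^T(\adj M)U=s[W/4+o(1)].
\end{align*}
Hence $\nu_+^2=sW[1+o(1)]$ and $\nu_-\to\frac12$, so $H_{Sb_0}-H_S\to0$. We obtain
\begin{equation}
I(S:F)=h\Big(\sqrt{\tfrac14+sn_F}\Big)+o(1),\qquad H_S=1+\tfrac12\ln(sW)+o(1).\label{pip}
\end{equation}

For a random fragment, Chebyshev's inequality gives $\epsilon\to\frac f2\int J$ and $n_F\to fY_{pp}$ in probability as $N\to\infty$. Since $I\le2H_S$, atypical fragments do not affect the mean. Now take $f=\lambda(e^2s)^{-\delta}W^{1-\delta}/Y_{pp}$ with $\lambda>0$ fixed. Then $f\to0$ and $sf\to\infty$, and the mean information is $(1-\delta)H_S+\frac12\ln\lambda+o(1)$. The threshold is missed for every $\lambda<1$ and passed for every $\lambda>1$.
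\end{proof}

Equivalently, $R_\delta\simeq e^{2\delta H_S}Y_{pp}/W$. If $G$ is replaced by its undamped form, then $W=Y_{pp}$ and we recover the result of Ref.~\cite{BKZ}. Damping makes $W$ decay, which explains the growth of redundancy seen numerically there. Moreover, $W$ is essentially the distinguishability $D$ of Eq.~(\ref{D}), and this ties redundancy to backflow.

\begin{corollary}
(a) Suppose that the oscillator relaxes, meaning $X\to0$ and $Y\to Y_\infty$. Then $\mathcal R_\delta\to\infty$, and as $t,t'\to\infty$
\begin{equation}
\frac{\mathcal R_\delta(t')}{\mathcal R_\delta(t)}=\left[\frac{D(t)}{D(t')}\right]^{1-\delta}[1+o(1)].\label{law}
\end{equation}
(b) For the density (\ref{rubin}), put $\lambda_0=(\omega_R^2+\omega_0^2)/2$, $\Delta=(\omega_R^2-\omega_0^2)/2$ and $\Delta'=\Delta(1-\pi\kappa/2)$. Assume $\omega_0>0$, stability ($\omega_S^2>\int J/\omega$), and $|\omega_S^2-\lambda_0|\neq|\Delta'|$. Then $\mathcal R_\delta D^{1-\delta}$ stays between two positive constants on every interval $[t_0,\infty)$, $t_0>0$. If $|\omega_S^2-\lambda_0|<\Delta'$, the oscillator relaxes. Otherwise $\limsup D>0$ and $\liminf\mathcal R_\delta<\infty$.
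\end{corollary}

\begin{proof}
(a) The uncertainty relation gives $\det Y_\infty\ge1/4$. Since $W=(u^TY^{-1}u)\det Y$, Eq.~(\ref{D}) gives $W/D\to\det Y_\infty$ and $D\to0$. Insert this in Eq.~(\ref{main1}).

(b) The transform $\tilde G(\omega)=\int_0^\infty e^{i\omega t}G\,dt$ equals $-1/d(\omega^2)$, where
\[
d(z)=z-\omega_S^2-\int\frac{\omega J(\omega)\,d\omega}{z-\omega^2}=z-\omega_S^2-\frac{\pi\kappa}2\Big[z-\lambda_0-\sqrt{(z-\lambda_0)^2-\Delta^2}\Big].
\]
This function has no zeros off the real axis, and its boundary values have none inside the band. On each side of the band it is increasing, it tends to $\pm\infty$ as $z\to\pm\infty$, and its edge values are $\lambda_0-\omega_S^2\pm\Delta'\neq0$. So it has no zero if $|\omega_S^2-\lambda_0|<\Delta'$, and otherwise one or two zeros $\omega_b^2$, which are positive by stability. These are the bound states familiar from structured reservoirs \cite{zhang}. Inverting the transform gives
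\[
G(t)=\int J|\tilde G|^2\sin\omega t\,d\omega+\sum_bZ_b\frac{\sin\omega_bt}{\omega_b},\qquad Z_b>0,
\]
with $\tilde G$ bounded on the band. The first term and its derivatives tend to zero and are square integrable. By Plancherel's theorem, its contribution to $\hat v$ converges in $L^2(J\,d\omega)$. The bound-state parts $v_b$ of $v$ integrate explicitly, and so
\[
\hat v=\tilde G(\omega)\,(1,-i\omega)^T+e^{i\omega t}y+o(1),\qquad y=\sum_b\frac{\dot v_b(t)-i\omega v_b(t)}{\omega^2-\omega_b^2},
\]
in that norm. The Riemann--Lebesgue lemma removes the cross terms in Eq.~(\ref{Y}):
\[
Y=\frac12\int J|\tilde G|^2\,{\rm diag}(1,\omega^2)\,d\omega+\frac12\int J\,{\rm Re}\,yy^\dagger\,d\omega+o(1).
\]
Thus $X$, $Y$ and $Y^{-1}$ are bounded on $[t_0,\infty)$, and both $W$ and $D$ are comparable to $|u|^2$. Without bound states, $X\to0$ and $Y$ converges. With them, $u$ keeps an undamped oscillating part.
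\end{proof}

Equation (\ref{law}) is an exact form of the effect reported in Ref.~\cite{GZM}. Part (b) locates the detuning beyond which the redundancy no longer diverges. Equation (\ref{pip}) also shows the mechanism. At late times a small fragment holds a settled amount of information, and a revival lowers $R_\delta$ by raising the target $(1-\delta)H_S$. This is compatible with the stable records of Ref.~\cite{oliveira}.

We turn to the thermal setting, where the entropy of $S$ saturates and any substantial loss must come from the records themselves. Define
\begin{equation}
\Gamma_n(t)=\int\mu(d\omega)\,\big[1-\sech^n(\beta\omega/2)\big]\,\Phi_t(\omega),\qquad n=1,2.
\end{equation}
These are the known spectral forms of the skew information and of a quarter of the quantum Fisher information \cite{hauke,shitara,lee}. Besides $R_\delta$, we consider the redundancy $R^{\rm loc}_\delta$ for observers who measure each subsystem separately, with measurements of their choice fixed in advance, and pool the outcomes. It is defined by asking that their optimal Shannon information about $x$ reach $1-\delta$ times the entropy of $x$.

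\begin{theorem}
(a) Let $x$ take finitely many values, at least two. For every $\delta$ there is a constant $q_\delta>0$, depending only on $\delta$ and the distribution of $x$, such that $R^{\rm loc}_\delta(t)=4\Gamma_2(t)/q_\delta$ whenever this exceeds $1$.

(b) Let $S$ start in an equal superposition of two pointer values a distance $\ell$ apart, and put $\Lambda=\ln(1/\delta)$. If $\delta$ is below a universal constant and $\ell^2\Gamma_1(t)\ge4\Lambda$, then
\begin{equation}
\frac{\ell^2\Gamma_1(t)}{\Lambda+2\sqrt\Lambda}\le R_\delta(t)\le\frac{\ell^2\Gamma_1(t)}{\Lambda-2\sqrt\Lambda}.\label{chern}
\end{equation}
\end{theorem}

The leading term of (b) is the Chernoff estimate of Ref.~\cite{ZRZ}. We need the uniform error in order to compare different times.

\begin{proof}
Work in the interaction picture. Given $x$, subsystem $k$ is in the state $\rho_k^x=U_k^x\rho_kU_k^{x\dagger}$. For an oscillator, $U_k^x$ is a displacement. Otherwise $U_k^x=1+ix\int_0^tB_k(t')dt'+O(g_k^2)$. The noise spectrum of a random fragment converges weakly to $f\mu$ in probability. All information quantities below are bounded, so we may restrict to fragments with this limit.

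(a) This is a local asymptotic normality argument \cite{vdv}. For any measurement on subsystem $k$, the likelihood ratio of $\rho_k^x$ to $\rho_k$ has the form
\[
L_k^x=1+xz_k+r_k^x,\qquad\mathbb Ez_k=\mathbb Er_k^x=0,\qquad\|z_k\|_4=O(g_k),\quad\|r_k^x\|_2=O(g_k^2),
\]
with expectations taken in $\rho_k$. For finitely many levels this holds because the eigenvalues of $\rho_k$ are bounded below. A thermal oscillator is a Gaussian mixture of coherent states, with variance bounded below, and the displacement shifts this Gaussian. So $L_k^x$ is the conditional expectation of $e^{x\zeta-x^2\mathbb E\zeta^2/2}$, for a centred Gaussian $\zeta$ of variance $O(g_k^2)$, and the bounds follow from Jensen's inequality.

The Fisher information $\mathbb Ez_k^2$ is at most the quantum Fisher information $Q_k$, and some measurement attains it \cite{BC}. In terms of Gibbs weights $p_i$ and transition frequencies $\omega_{ij}$,
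\[
Q_k=2\sum_{ij}\frac{(p_i-p_j)^2}{p_i+p_j}|B_{ij}|^2\Phi_t(\omega_{ij}).
\]
Since $|p_i-p_j|/(p_i+p_j)=\tanh(\beta|\omega_{ij}|/2)$, we have $\sum_{k\in F}Q_k\to4f\Gamma_2$.

Take a subsequence along which $\sum_F\mathbb Ez_k^2\to q$. As $\sum g_k^4\to0$, we have $\sum_Fr_k^x\to0$, $\sum_Fz_k^2\to q$ and $\max_k|L_k^x-1|\to0$ in probability. By Lyapunov's central limit theorem, $\sum_F\ln L_k^x$ converges in law, jointly in $x$, to $x\sqrt qZ-qx^2/2$ with $Z$ standard normal. These are the log-likelihood ratios of the channel $x\mapsto\sqrt q\,x+Z$.

The conditional entropy of $x$ is the expectation of a continuous function of the ratios $\prod_FL_k^x$, bounded by a multiple of their sum. The ratios are uniformly integrable, because they and their limits are nonnegative with mean one. The information therefore converges to that of the Gaussian channel, $I_G(q)$, and its optimum converges to $I_G(4f\Gamma_2)$. The function $I_G$ increases continuously and strictly from $0$ to the entropy of $x$. Take for $q_\delta$ the point at which it reaches the threshold.

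(b) Let $\rho,\rho'$ be the two conditional states of $F$. For $0<a<1$ we claim
\begin{equation}
-\ln\Tr\rho^a\rho'^{\,1-a}\to f\ell^2\int\mu(d\omega)\left[1-\frac{\cosh[(a-\frac12)\beta\omega]}{\cosh(\beta\omega/2)}\right]\Phi_t(\omega).\label{renyi}
\end{equation}
The trace factorizes over subsystems. For finitely many levels, put $V=U_k^{x\dagger}U_k^{x'}$. The factor is $1-\sum_{i\ne j}|V_{ij}|^2(p_i-p_i^ap_j^{1-a})$, with $|V_{ij}|^2=\ell^2|B_{ij}|^2\Phi_t(\omega_{ij})+O(g_k^3)$. Symmetrizing in $i,j$ gives the integrand. For an oscillator with relative displacement $\alpha$, the factor is exactly
\[
\exp\left[-|\alpha|^2\,\frac{\cosh(\beta\omega/2)-\cosh[(a-\frac12)\beta\omega]}{\sinh(\beta\omega/2)}\right],\qquad|\alpha|^2=\ell^2g_k^2\tanh(\beta\omega/2)\,\Phi_t(\omega),
\]
which gives the same integrand. At $a=\frac12$ the limit (\ref{renyi}) is $\xi=f\ell^2\Gamma_1$.

Let $P_e$ be the least error probability in telling $\rho$ from $\rho'$. We use the bounds \cite{NS,audenaert}
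\[
\tfrac14\sum_{ij}\min(P_{ij},P'_{ij})\le P_e\le\tfrac12\Tr\sqrt\rho\sqrt{\rho'}.
\]
Here $P_{ij}=p_i|\langle i|j'\rangle|^2$ and $P'_{ij}=p'_j|\langle i|j'\rangle|^2$ are built from the eigenvalues and eigenvectors of the two states. Since $\sum P^aP'^{\,1-a}=\Tr\rho^a\rho'^{\,1-a}$, Eq.~(\ref{renyi}) gives the limiting cumulants of $L=\ln(P/P')$ under the distribution proportional to $\sqrt{PP'}$. The mean tends to zero. The variance tends to
\[
f\ell^2\int\mu(d\omega)\,(\beta\omega)^2\sech(\beta\omega/2)\,\Phi_t(\omega)\le8\xi,
\]
because $y^2\le8[\cosh(y/2)-1]$. Now $\min(P,P')=\sqrt{PP'}e^{-|L|/2}$, so Jensen's inequality gives, in the limit,
\[
\tfrac14e^{-\xi-\sqrt{2\xi}}\le P_e\le\tfrac12e^{-\xi}.
\]

The state of $SF$ is a controlled unitary applied to a product, and hence $H_S-I(S:F)=H'-\chi$ \cite{ZQZ}. Here $\chi$ is the Holevo information of $F$, and $H'$ is the entropy of $S$ when decohered by the rest of the environment only. The conditional entropy $\ln2-\chi$ is at least the conditional min-entropy $-\ln(1-P_e)\ge P_e$. By Fano's inequality it is at most $P_e\ln(e/P_e)$. For $f\le\frac13$ we also have $0\le\ln2-H'\le e^{-(1-f)\ell^2\Gamma}\le e^{-2\xi}$. Therefore
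\[
\tfrac14e^{-\xi-\sqrt{2\xi}}-e^{-2\xi}\le H_S-I(S:F)\le(\xi+2)e^{-\xi}.
\]
Finally $\ln2-\delta^4\le H_S\le\ln2$. For $\Lambda$ above a universal constant, the deficit is thus larger than $\delta H_S$ at $\xi=\Lambda-2\sqrt\Lambda$ and smaller at $\xi=\Lambda+2\sqrt\Lambda$. Both values correspond to $f\le\frac13$.
\end{proof}

The redundancies thus follow $\Gamma_1$ and $\Gamma_2$, whereas backflow is governed by $\Gamma$. These three functions generally turn at different times. They are nevertheless linked by the probability densities
\begin{equation}
K_1(t)=\frac1{\beta\cosh(\pi t/\beta)},\qquad K_2(t)=\frac{2t}{\beta^2\sinh(\pi t/\beta)},
\end{equation}
whose Fourier transforms are $\sech^n(\beta\omega/2)$. Let $\mathcal L_n=-\int_A\dot\Gamma_n\,dt$. In the units of Theorem 2, this is the net redundancy lost during the periods of backflow, with any gains during those periods subtracted.

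\begin{theorem}
Suppose that backflow occurs at some time.

(a) There is an interval of backflow on which both $\Gamma_1$ and $\Gamma_2$ strictly decrease.

(b) If $\mathcal N<\infty$, then $\mathcal L_n>0$ and
\begin{equation}
\mathcal L_n\ge\theta_n(\tau)\,\mathcal N,\qquad\theta_n(\tau)=\int_{|t|>\tau/2}K_n(t)\,dt.\label{main2}
\end{equation}
In particular $\theta_1(\tau)=\frac4\pi\arctan e^{-\pi\tau/2\beta}$, and $\theta_n(\tau)\ge1-\tau/\beta$.

(c) The constant is optimal. For each $\beta$, $n$ and $\tau\in(0,\infty)$ there are environments whose backflow durations tend to $\tau$ and for which $\mathcal L_n/\mathcal N\to\theta_n(\tau)$.
\end{theorem}

\begin{proof}
The rate $\gamma(t)=\dot\Gamma(t)=2\int\mu(d\omega)\,\omega^{-1}\sin\omega t$ is odd and grows at most linearly. Convolution with $K_n$ multiplies $\omega^{-1}\sin\omega t$ by $\sech^n(\beta\omega/2)$. Hence, for $t>0$,
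\begin{equation}
\dot\Gamma_n(t)=\gamma(t)-\int_0^\infty\Pi(t,t')\gamma(t')\,dt',\qquad\Pi(t,t')=K_n(t-t')-K_n(t+t').\label{conv}
\end{equation}
Because $K_n$ is even and strictly decreasing in $|t|$, we have $0<\Pi(t,t')<K_n(t-t')$.

(a) We use a maximum principle. The function $\gamma(t)/t$ is continuous and has a positive limit at $0$. By dominated convergence it tends to $2\mu(\{0\})\ge0$ at infinity. Since it is negative somewhere, it attains a negative minimum $-m$ at some $t_*>0$. Then $\psi(t)=\gamma(t)+mt$ is nonnegative for $t>0$, vanishes at $t_*$, and is not identically zero. The function $t$ is unchanged by convolution with $K_n$, so $\gamma$ may be replaced by $\psi$ in Eq.~(\ref{conv}). This gives
\[
\dot\Gamma_n(t_*)=-\int_0^\infty\Pi(t_*,t')\psi(t')\,dt'<0,\qquad n=1,2.
\]
Also $\gamma(t_*)<0$, and continuity supplies the interval.

(b) Integrate Eq.~(\ref{conv}) over $A$ and drop the nonnegative contribution of $t'\notin A$:
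\[
\mathcal L_n\ge\int_Adt'\,|\gamma(t')|\left[1-\int_A\Pi(t,t')\,dt\right].
\]
The bracket is strictly positive. Among sets of length $\tau$, the centred interval carries the most weight of $K_n$, so the bracket is at least $\theta_n(\tau)$. The last claims follow by integrating $K_1$ and from $K_n\le1/\beta$.

(c) Fix a unit of time. Let $\varphi\ge0$ be smooth, even, of unit integral, and positive exactly on $(-\tau/2,\tau/2)$. For $t_0>\tau/2$ and $t>0$ put
\[
\gamma(t)=ct_0\,te^{-t}-\varphi(t-t_0).
\]
This rate comes from the spectrum
\[
\mu(d\omega)=\frac\omega\pi\left[\frac{2ct_0\,\omega}{(1+\omega^2)^2}-\hat\varphi(\omega)\sin\omega t_0\right]d\omega,
\]
where $\hat\varphi$ is the Fourier transform of $\varphi$. The spectrum is finite, and it is nonnegative for $2c=\sup_\omega(1+\omega^2)^2|\hat\varphi(\omega)|$. As $t_0\to\infty$, the first term of $\gamma$ and its convolution with $K_n$ vanish exponentially near $t_0$. The length of $A$ then tends to $\tau$, while $\mathcal N\to1$ and $\mathcal L_n\to1-\int_{-\tau/2}^{\tau/2}K_n*\varphi$. Concentrating $\varphi$ at the origin makes this tend to $\theta_n(\tau)$.

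To respect the cutoff, move the weight of $\mu$ above $\omega_R$ to $\omega=0$. This adds to $\gamma$ a term between $0$ and $4t\,\mu((\omega_R,\infty))$. The set $A$ can only shrink, and its length, $\mathcal N$ and $\mathcal L_n$ converge as $\omega_R\to\infty$. Every finite measure on $[0,\omega_R]$ is the limiting spectrum of an oscillator bath.
\end{proof}

Rescaling the pointer values leaves $A$ unchanged and makes the redundancy as large as Theorem 2 requires. For well separated pointer values, backflow therefore forces $R_\delta^{\rm loc}$ to decrease, for every $\delta$. By Eq.~(\ref{chern}) it also forces a decrease of $R_\delta$, for every sufficiently small $\delta$.

Three examples show the reach of this statement. First, the redundancy can grow monotonically, so the conclusion is not automatic. The spectrum $\mu(d\omega)\propto\omega^2(\omega_R-\omega)^2d\omega/[1-\sech^n(\beta\omega/2)]$ gives $\Gamma_n\propto\frac16-(y-\sin y)/y^3$ with $y=\omega_Rt$. This increases strictly, since $3\sin y<y(2+\cos y)$ for $y>0$.

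Second, the converse is false at every nonzero temperature. Take any spectrum with backflow and add static noise of weight $m/2$ at $\omega=0$, with $m$ as in the proof of (a). The rate becomes $\psi\ge0$, so the dynamics is Markovian. Yet $\Gamma_n$ is unchanged and still decreases near $t_*$.

Third, a common temperature is needed. To the first example with $n=2$, add maximally mixed spins of frequency $\omega_1$. Their state never depends on $x$, so $R_\delta^{\rm loc}$ keeps growing. But they add to $\dot\Gamma$ an arbitrarily large multiple of $\sin\omega_1t$, and hence produce backflow.

\medskip
{\sl Conclusions-}
The claim of Ref.~\cite{GZM} that non-Markovianity hinders Quantum Darwinism holds in two precise forms. In the damped Brownian oscillator, the late-time redundancy is proportional to the power $-(1-\delta)$ of the distinguishability left in the system. In thermal pure decoherence, backflow always costs redundancy, and Eq.~(\ref{main2}) gives the least possible cost. That cost is essentially undiminished when the backflow lasts much less than the thermal time $\hbar/k_BT$, and it can be exponentially small when the backflow lasts much longer.

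These results also suggest why earlier studies disagreed. The implication runs in one direction only, it can be quantitatively weak at high temperature, and it depends on equilibrium. A comparison of the two phenomena across parameters or initial states, as in Refs.~\cite{lampo,megier}, need not reveal it.

Theorem 1 concerns zero temperature and takes the squeezing to infinity at fixed time. Theorems 2 and 3 concern pure decoherence by subsystems that are individually weakly coupled. We have not treated damping and temperature together, nor the connection with quantum trajectories conjectured in Ref.~\cite{GZM}. Within its range, Eq.~(\ref{conv}) has a practical use: the decoherence curve of the system and the temperature determine how many copies the environment holds, without any measurement on the environment.

\end{document}
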